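\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Weakly mixing rigid substitutions]{Weakly mixing rigid substitutions and Salem numbers of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
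\subjclass{Primary: 37B10; Secondary: 37A25, 11R06, 60J10}
\keywords{substitutions, Salem numbers, rigidity, ergodic sums, recurrence}

\begin{abstract}
We study primitive substitutions whose Perron--Frobenius eigenvalue is a Salem number of degree $d$. Their dynamics is governed by a walk in dimension $d-2$, and we obtain an analogue of P\'olya's dichotomy. Theorem \ref{exist} gives primitive substitution subshifts that are both weakly mixing and rigid. Theorem \ref{dichotomy} shows that the tiling flow is rigid along its return times exactly when $d=4$ and overlap coincidence holds, and that it is never rigid when $d\geq 6$. For $d\geq 6$ we also find the limit distribution of the ergodic integrals along every sequence $\theta^n t$ (Theorem \ref{laws}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a primitive substitution $\sigma$ on a finite alphabet $\A$, with matrix $M_\sigma$ and Perron--Frobenius eigenvalue $\theta$. It generates two uniquely ergodic systems: the subshift $(X_\sigma,T,m)$, and the translation flow $(\Omega,h_t,\mu)$ on self-similar tilings of the line (see Section \ref{background}). Throughout the paper $\theta$ is a \emph{Salem number}: an algebraic integer of degree $d\geq4$ whose conjugates are $\theta$, $1/\theta$ and $d-2$ numbers of modulus one. The degree is even, and the flow is weakly mixing \cite{So}.

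A sequence $(t_n)$ with $|t_n|\to\infty$ is a \emph{rigidity sequence} if $f\circ h_{t_n}\to f$ in $L^2$ for every $f\in L^2$, and similarly for $T$. A system with such a sequence is \emph{rigid}. Systems with discrete spectrum are rigid. We show that eigenvalues of modulus one can make a substitution rigid although it has no non-constant eigenfunction.

\subsection{Rigid substitutions with continuous spectrum}

\begin{theo}\label{exist}
Let $M$ be a primitive non-negative integer $4\times4$ matrix whose Perron--Frobenius eigenvalue is a Salem number. For every large $k$ there is a substitution $\sigma$ with $M_\sigma=M^k$ such that $(X_\sigma,T,m)$ is weakly mixing and rigid. More precisely, for each letter $a$, the lengths $N_n=|\sigma^n(a)|$ form a rigidity sequence, and
\begin{equation}\label{rearr}
m\{x:\ x_0\dots x_{N_n-1}\text{ is a rearrangement of }\sigma^n(a)\}\longrightarrow1 .
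\end{equation}
\end{theo}

To our knowledge these are the first primitive substitutions shown to be weakly mixing and rigid. In particular they are not mildly mixing, and they do not have minimal self-joinings. One may take for $M$ any of the matrices in \cite[Proposition 4.1]{BBH}.

Let $\gamma$ be an eigenvector of $M_\sigma$ for an eigenvalue $\theta_2$ of modulus one. Bressaud, Bufetov and Hubert \cite{BBH} proved that the ergodic sums $S_N\gamma(x)=\gamma(x_0)+\dots+\gamma(x_{N-1})$ are bounded along a sequence of times depending on $x$. For the substitutions of Theorem \ref{exist}, the single sequence $(N_n)$ gives $S_{N_n}\gamma=\theta_2^n\gamma(a)$ with probability tending to one. Yet the ergodic sums are unbounded \cite{Ad}.

\subsection{The role of the degree}

Let $\Lambda_0\subset\RR$ be the group generated by the distances between tiles with the same label in a tiling of $\Omega$. We say that $\sigma$ has \emph{overlap coincidence} if, for all $x\in\Omega$ and $v\in\Lambda_0$, any tile of $x$ and any tile of $x-v$ that overlap have a common subtile. When the expansion factor is a Pisot number, this is Solomyak's criterion for discrete spectrum \cite{So}. For Salem numbers its meaning depends on the degree.

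\begin{theo}\label{dichotomy}
Let $\sigma$ be a primitive substitution whose Perron--Frobenius eigenvalue $\theta$ is a Salem number of degree $d$.
\begin{enumerate}
\item The sequences $(\theta^nv)$, $v\in\Lambda_0\setminus\{0\}$, are all rigidity sequences for the flow if and only if $d=4$ and $\sigma$ has overlap coincidence.
\item If $d\geq6$, the flow has no rigidity sequence.
\end{enumerate}
\end{theo}

The characteristic polynomial of $M_\sigma$ is not assumed irreducible.

Here is the idea. Inflate a tiling and its translate together, and follow the offset between the tiles above a random point. The $d-2$ Galois conjugates of the offset that correspond to eigenvalues of modulus one form a martingale, up to a rotation and a bounded error. A coincidence absorbs this martingale at the origin, and almost sure absorption gives rigidity.

The main difficulty is that a planar martingale need not be recurrent, even if it converges to Brownian motion. An anisotropy of order $1/\log r$ at distance $r$ can already make it transient, and our equidistribution argument gives no rate at all. We get round this by observing that the covariance is a positive definite function of the offset. This bounds the \emph{sum} of the anisotropies over a long range of scales by a single quantity which tends to zero.

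We do not settle the following points.

\begin{question}
Can the flow be rigid, along some other sequence, when $d=4$ and overlap coincidence fails? Is it mildly mixing when $d\geq6$?
\end{question}

\subsection{Limit distributions}

Put $D=d-2$. For $v\in\QQ(\theta)$ let $v^c\in\CC^{D/2}=\RR^D$ be the vector of its images under the non-real embeddings, one from each conjugate pair. We choose the tile lengths $\ell_a$ in $\QQ(\theta)$ and let $\Lambda$ be the group they generate. The coordinates of $(\ell_a^c)_{a\in\A}$ are eigenvectors of $M_\sigma$ with eigenvalues of modulus one. Set $\gamma(x)=\ell_a^c/\ell_a$ if the tile of $x$ at the origin has label $a$, and
$$I_t(x)=\int_0^t\gamma(h_sx)\,ds .$$

\begin{theo}\label{laws}
Let $\sigma$ be as in Theorem \ref{dichotomy}, and let $x$ have law $\mu$.
\begin{enumerate}
\item If $d\geq6$, there are a positive definite matrix $\Sigma$ and an integer $q\geq 1$ such that, for every $t>0$,
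$$\frac1{\sqrt n}I_{\theta^nt}\xrightarrow{distr}p(t)\,\delta_0+(1-p(t))\,N(0,\Sigma),$$
where $p(t)\in[0,1]$, and $p(t)=0$ unless $qt\in\Lambda$.
\item If $d=4$ and $\sigma$ has overlap coincidence, the limit is $\delta_0$ for $t\in\Lambda_0$, and $\delta_0$ is a limit point for a residual set of $t$.
\end{enumerate}
\end{theo}

So the Central Limit Theorem has at most countably many exceptional $t$ in the first case, and a residual set of them in the second.

\subsection{Historical remarks}

Substitution systems are never mixing \cite{DK}. Donoso, Maass and Radi\'c \cite{DMR} study their partial rigidity, and find non-rigid examples with partial rigidity rate arbitrarily close to one. Several weakly mixing systems of this kind are known to be far from rigid. Chacon's map \cite{JRS} and linearly recurrent exchanges of three intervals \cite{FHZ} have minimal self-joinings, and linearly recurrent interval exchanges of type W are mildly mixing \cite{Ro}.

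For eigenvalues of modulus one, the growth of ergodic sums was found by Adamczewski \cite{Ad}, and their fluctuations along a fixed orbit by Paquette and Son \cite{PS}. Limit laws with a random initial point were obtained in \cite{BBH} for substitutions of constant length. Our Markov chain is a version, with infinitely many states, of the automata of \cite{BBH} and of the overlap graph of \cite{So}. Marshall-Maldonado and Solomyak \cite{MS} prove quantitative weak mixing for Salem substitution flows, and show that the rate is never polynomial.

The idea that the conjugates of modulus one behave like a random walk in dimension $d-2$ appears, as a heuristic for $\beta$-expansions, in Boyd \cite{Bo}. Quartic Salem numbers have also been singled out recently for Bernoulli convolutions \cite{OA,CFMZ}.

We borrow several probabilistic ideas. The use of Alexandrov--Krylov estimates to homogenize processes without drift is due to Papanicolaou and Varadhan \cite{PV} and Lawler \cite{Law}. Bessel functions describe isotropic covariances in the theory of stochastic flows \cite{BH}. Our recurrence test is of Lamperti's type \cite{Lam}; see \cite{GMMW} for transient planar martingales. Lemma \ref{small} uses a supersolution, in the spirit of \cite{AZ}.

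\subsection{Organization of the paper}

Section \ref{background} fixes notation. Section \ref{markov} introduces the Markov chain and its martingale, whose covariance is computed in Section \ref{covariance}. Sections \ref{recurrence} and \ref{transience} treat $d=4$ and $d\geq6$. Theorems \ref{dichotomy} and \ref{laws} are deduced in Section \ref{proofs}. Section \ref{examples} constructs the examples of Theorem \ref{exist}.

\section{Background}\label{background}

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Substitutions and tilings}

See \cite{Qu,So} for the facts recalled here. The entry $(M_\sigma)_{ab}$ counts the letters $b$ in $\sigma(a)$. Choose a positive vector $\ell$ with entries in $\QQ(\theta)$ and $M_\sigma\ell=\theta\ell$. A \emph{tile} with label $a$ is a half-open interval of length $\ell_a$. We regard a word $w$ as a patch of adjacent tiles starting at $0$, of total length $\ell(w)$. Shrinking $\sigma^n(w)$ by the factor $\theta^{-n}$ subdivides $w$ into labelled \emph{subtiles of level $n$}. A common subtile of two tiles must have the same level, label and position in both.

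The space $\Omega$ consists of the tilings of $\RR$ whose sequence of labels is in $X_\sigma$, and $h_tx=x-t$. This is the suspension of $T$ with roof $\ell_{x_0}$. It is minimal and uniquely ergodic. Dilating by $\theta$ and subdividing defines a map $\phi:\Omega\to\Omega$ with $\phi h_t=h_{\theta t}\phi$, which preserves $\mu$. Rigidity along $(t_n)$ is equivalent to convergence of $h_{t_n}x$ to $x$ in measure.

\subsection{Galois conjugates}

Let $v\mapsto v^s$ be the embedding of $\QQ(\theta)$ with $\theta^s=1/\theta$. Multiplication by $\rho=\theta^c$ is a rotation of $\RR^D$. Since $\theta$ is a unit, $\theta\Lambda=\Lambda$ and $\theta\Lambda_0=\Lambda_0$. The map $v\mapsto(v,v^s,v^c)$ sends both groups to lattices in $\RR^d$. Taking norms, we see that the non-zero elements of any finitely generated subgroup of $\QQ(\theta)$ satisfy
\begin{equation}\label{norm}
|v|\,|v^s|\,|v^c|^D\geq c .
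\end{equation}

Every power $\theta^j$, $j\geq1$, is a Salem number of degree $d$, so its $d$ conjugates are distinct. Hence for non-zero $v\in\QQ(\theta)$ and $e\in\RR^D$,
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{k<n}\langle e,\rho^{-jk}v^c\rangle^2>0 .
\end{equation}
We fix a letter $a_*$ and an integer $j_*$ such that $\sigma^{j_*}(a_*)$ contains two tiles labelled $a_*$. Let $v_*\neq0$ be the distance between their left endpoints.

When $d=4$, Baker's theorem \cite[Theorem 3.1]{Ba} gives $|\rho^q-1|\geq q^{-C}$ for $q\geq2$. Together with Dirichlet's theorem, this shows that for $Q\geq2$
\begin{equation}\label{baker}
\{\rho^k:0\leq k\leq Q^C\}\text{ is $1/Q$-dense in the unit circle.}
\end{equation}

\subsection{Martingales}

We use Azuma's inequality, and the central limit theorem and invariance principle for martingales \cite{HH}. We also use the following estimate.

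\begin{theo}[Krylov {\cite[Chapter 2, \S2]{Kr}}]\label{krylov}
Let $\xi_t$ be an It\^o integral against Brownian motion with values in $\RR^D$ and quadratic variation $\int_0^ta_s\,ds$. Let $\tau$ be its exit time from the ball of radius $R$ about $\xi_0$. For every Borel function $f\geq0$ on $\RR\times\RR^D$,
$$\EE\int_0^\tau(\det a_t)^{\frac1{D+1}}f(t,\xi_t)\,dt\leq C_D\,R^{\frac D{D+1}}\|f\|_{L^{D+1}} .$$
\end{theo}

\section{Markov approximation}\label{markov}

\subsection{Expansion along a patch}

Let $w$ be a word and $t\in[0,\ell(w))$. Let $q_n(t)\in\Lambda$ be the left endpoint of the tile of $\sigma^n(w)$ containing $\theta^nt$. Then $q_{n+1}=\theta q_n+p_n$, where the \emph{digit} $p_n$ belongs to a finite subset of $\Lambda$. If $t$ is uniform in a tile, the successive labels and digits form a finite irreducible aperiodic Markov chain. This chain is stationary when $t$ is the position of the origin in its tile, in a tiling of law $\mu$.

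Let $g_k(t)$ be $p_k^c$ minus its stationary mean, and put
$$C_n^w(t)=q_0(t)^c+\sum_{k<n}\rho^{-k-1}g_k(t).$$
This differs from $\rho^{-n}q_n(t)^c$ by a constant depending only on $n$. For $x\in\Omega$ we write $C_n(x)=C_n^a(t)$, where the origin is at position $t$ in a tile of $x$ with label $a$.

An interval is a union of subtiles, boundedly many of each level. So there is $\lambda<1$ such that
\begin{equation}\label{mixing}
\Big|\int_If\,dt\Big|\leq C\|f\|_\infty\theta^{-j}\lambda^{k-j}
\end{equation}
whenever $|I|=O(\theta^{-j})$, $k\geq j$, and $f$ is a function of the labels and digits of levels at least $k$ with stationary mean zero. In particular
$$\Phi_w(t)=\lim_{n\to\infty}\int_0^tC_n^w(s)\,ds$$
exists as a uniform limit, and is continuous.

\begin{lem}\label{sigma}
There is a positive definite $\rho$-invariant matrix $\Sigma$ with $\int C_n\otimes C_n\,d\mu=\frac n2\Sigma+O(1)$. For every letter $a$ and word $w$,
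$$\frac1{n\ell_a}\int_0^{\ell_a}\big(C_n^a(t)-C_n^w(t+u)\big)^{\otimes2}dt\longrightarrow\Sigma$$
in Lebesgue measure, as a function of $u\in[0,\ell(w)-\ell_a]$.
\end{lem}

\begin{proof}
The first formula follows from exponential decay of correlations, because the powers of $\rho\otimes\rho$ have bounded sums on the orthogonal complement of its fixed space.

For positivity, condition on the labels at the levels divisible by $j_*$. The blocks of digits between these levels become independent. A positive proportion of the blocks lead from $a_*$ to $a_*$. Such a block, ending at level $kj_*$, contributes at least $c\langle e,\rho^{-kj_*}v_*^c\rangle^2$ to the variance in direction $e$. Now use \eqref{cesaro}.

For the last claim, expand the square into terms $g_j\otimes g_k$. The function $g_j$ is constant on each of $O(\theta^j)$ intervals, so by \eqref{mixing} each term has integral $O(\lambda^{|j-k|})$, uniformly in $u$. We may therefore fix $j-k$. The terms with both factors from the same patch tend to their stationary values, and give $\Sigma/2$ for each patch. The mixed terms are functions of $(t,t+u)$ whose means and correlations under planar Lebesgue measure decay exponentially. Their weighted Ces\`aro averages tend to zero in $L^2(dt\,du)$.
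\end{proof}

\subsection{The chain of overlaps}

A \emph{state} is a triple $o=(a,w,u)$, where $a$ is a letter, $w$ is a word with first letter $b$ and last letter $b'$, and
$$0\leq u\leq\ell_b,\qquad \ell(w)-\ell_{b'}\leq u+\ell_a\leq\ell(w).$$
It represents the tile $a$ placed at $0$, covered by the patch $w$ placed at $-u$. We call $u$ the \emph{offset}. The space $\OO$ of states is a finite disjoint union of compact intervals. A state $(a,a,0)$ is a \emph{coincidence}.

Choose $t$ uniformly in $[0,\ell_a)$. Take the subtile of $a$ of level $n$ containing $t$, and the subtiles of level $n$ of the patch which overlap it. After dilation they form a state $o_n=(a_n,w_n,u_n)$. With $o_0=o$, this is a Markov chain, and the set of coincidences is absorbing. The differences $u_{n+1}-\theta u_n$ lie in a finite set $P\subset\Lambda$. So, for a large constant $B$,
\begin{equation}\label{vn}
u_n=\theta^nu+v_n,\qquad v_n\in\Lambda,\qquad |v_n^s|\leq B-1 .
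\end{equation}

Put $\Psi_o(t)=\Phi_a(t)-\Phi_w(t+u)$, and let $\chi(o)$ be the mean slope of $\Psi_o$ on $[0,\ell_a]$. The function $\chi$ is continuous on $\OO$. Let $Y_n$ be the mean slope of $\Psi_o$ on the subtile of level $n$ containing $t$. Then $(Y_n)$ is a martingale. On that subtile, if $t'$ denotes the dilated coordinate, we have for all $k$
$$C^a_{n+k}(t)-C^w_{n+k}(t+u)=\rho^{-n}\big(v_n^c+C_k^{a_n}(t')-C_k^{w_n}(t'+u_n)\big).$$
Thus $\Psi_o$ agrees there with $\theta^{-n}\rho^{-n}\Psi_{o_n}(t')$ up to an affine function, and
\begin{equation}\label{Y}
Y_n=\rho^{-n}\big(v_n^c+\chi(o_n)\big)=C_n^a(t)-C_n^w(t+u)+O(1).
\end{equation}
In particular $Y$ has bounded increments.

Let $V_n(o)$ be the covariance matrix of $Y_n$. It is continuous in $o$ and increasing in $n$. The conditional covariance of $Y_{k+n}-Y_k$ at time $k$ is $\rho^{-k}V_n(o_k)\rho^k$.

For $x\in\Omega$ and $t\in\RR$, let $o(x,t)$ be the state formed by the tile of $x$ at the origin and the tiles of $x-t$ which overlap it. For fixed $t$ it takes finitely many values, with offsets in $t+\Lambda$. Under $\mu$, and given this state, the origin is uniform in its tile. Hence
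\begin{equation}\label{link}
o_n=o(\phi^nx,\theta^nt)
\end{equation}
is a realization of the chain started at $o(x,t)$.

\subsection{Flat states}

\begin{defin}
For a unit vector $e\in\RR^D$, a state $o$ is \emph{$e$-flat} if $\langle e,\Psi_o\rangle$ is affine. It is \emph{flat} if it is $e$-flat for some $e$. The set of flat states is denoted by $\F$.
\end{defin}

Equivalently, $o$ is $e$-flat if $\langle e,V_n(o)e\rangle=0$ for all $n$. The set $\F$ is closed. If $o$ is $e$-flat then $o_n$ is $\rho^ne$-flat.

\begin{lem}\label{isolated}
For every $s>0$ there is $\eps>0$ with the following property. If $o=(a,w,u)$, $o'=(a,w,u')$ and $0<|u-u'|<\eps$, then for no unit vector $e$ is $\langle e,\Psi_o-\Psi_{o'}\rangle$ affine on an interval of length $s$.
\end{lem}

\begin{proof}
Suppose that it is affine. Then the third differences of $\langle e,\Phi_w\rangle$ with step $u-u'$ vanish on an interval of length $s$. So do those whose step is a multiple of $u-u'$.

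If this happens with $u-u'$ arbitrarily small, we pass to a limit in $e$ and in the interval. All third differences of some $\langle e,\Phi_w\rangle$ then vanish on an interval, so this function is a polynomial there. For all large $n$ the interval contains two subtiles of level $n$ with label $a_*$ at distance $\theta^{-n}v_*$. The mean slopes on them differ by $\langle e,\rho^{-n}v_*^c\rangle$. For a polynomial this difference tends to zero, contradicting \eqref{cesaro}.
\end{proof}

\begin{prop}\label{finite}
The set $\F$ is finite, and the set $U$ of its offsets is contained in $\QQ(\theta)$.
\end{prop}

\begin{proof}
By Lemma \ref{isolated}, the number of $e$-flat states is at most a constant $K$ independent of $e$. Let $o$ be flat and fix $n$. As $t$ crosses the tile from left to right, $u_n$ takes at most $K$ values, and its jumps lie in a fixed finite subset of $\Lambda$. Any two values thus differ by a signed sum of at most $K$ such jumps. By \eqref{Y}, the martingale $Y$ is bounded.

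It follows that $\sum_n\EE\tr V_L(o_n)<\infty$ for every $L$. So some trajectory has a limit point $o'$ with $V_L(o')=0$ for all $L$. This means that $\Psi_{o'}$ is affine. Each $o_n$ is flat, so Lemma \ref{isolated} forces $o_n=o'$ for some $n$. We have shown that for every flat state $o$, the function $\Psi_o$ is affine on some interval. By Lemma \ref{isolated} again, $o$ is isolated in the compact set $\F$. Hence $\F$ is finite.

Finally, a trajectory in $\F$ has $u_n=u_k$ for some $n\neq k$. Then $(\theta^n-\theta^k)u\in\Lambda$.
\end{proof}

We write $\delta(o)$ for the distance from $o$ to $\F$ within its component of $\OO$, with $\delta(o)=1$ if that component contains no flat state. Fix $\eta_0\in(0,1)$ such that distinct points of $U\cup(\theta U+P)$ are more than $(\theta+1)\eta_0$ apart. Then
\begin{equation}\label{repel}
\delta(o_k)<\eta_0\ \text{ and }\ \delta(o_{k+1})<\eta_0\quad\Longrightarrow\quad\delta(o_{k+1})=\theta\,\delta(o_k).
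\end{equation}

\section{The covariance}\label{covariance}

All estimates in this section are uniform in the initial state. Put $\alpha=1/(2D+2)$ and $\beta=\alpha/2$.

\subsection{Occupation times}

\begin{lem}\label{occupation}
Let $Q\subset\OO\setminus\F$ be compact, and let $E\subset\RR$ be a union of $j$ intervals of total length $s$. Then
$$\EE\,\#\{k<N:\ o_k\in Q,\ u_k\in E\}\leq C_Q\,N\,(s+j/N)^\alpha .$$
\end{lem}

\begin{proof}
By compactness there is $L$ such that $V_L\geq cI$ on $Q$. It suffices to count the times $k$ in one residue class modulo $L$. We embed the martingale, observed at these times, in an It\^o integral $\xi$, using one unit of time for each block of $L$ steps.

Suppose that a block starts in $Q$. Its increment $\zeta$ is bounded and has conditional covariance $V\geq cI$. In the first half of the time unit, run a Brownian motion stopped on leaving a small ball of fixed radius, and let $b$ be its displacement. Then choose the trajectory of the chain in the block with density $1+\langle V^{-1}b,\zeta\rangle$ relative to its true conditional law. This is a probability density if the ball is small. Under it $\zeta$ has mean $b$, and averaging over $b$ restores the true law. We make this choice as a function of the Brownian increment over the second half of the time unit. During that half, $\xi$ follows the conditional expectation of the endpoint, which is an It\^o integral. If the block starts outside $Q$, we do the same with $b=0$.

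Thus every block starting at a time $k$ with $o_k\in Q$ provides an expected time at least $c$ during which $a_t=I$ and $|\xi_t-Y_k|\leq1$.

If $u_k\in E$, then by \eqref{vn} and \eqref{Y} the point $Y_k$ is within bounded distance of the deterministic set
$$\{\rho^{-k}v^c:\ v\in\Lambda,\ |v^s|\leq B,\ \theta^ku+v\in E\}.$$
By \eqref{norm}, the points coming from one interval of length $s'$ are $cs'^{-1/D}$-separated. So the set has at most $C(j+sR^D)$ points in a ball of radius $R$.

Apply Theorem \ref{krylov} to the indicator function of a bounded neighbourhood of these sets, restricted to the ball. The probability that $\xi$ leaves the ball before time $N$ is $O(N/R^2)$. With $R=H\sqrt N$ and $H\geq1$, the expectation in the statement is at most
$$CR^{\frac D{D+1}}\big(N(j+sR^D)\big)^{\frac1{D+1}}+\frac{CN^2}{R^2}\leq CN\Big(H^2(s+j/N)^{2\alpha}+H^{-2}\Big).$$
We may assume $s+j/N\leq1$, and take $H^{-2}=(s+j/N)^\alpha$.
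\end{proof}

\begin{lem}\label{shells}
For $0<\eta\leq\eta_0$,
$$\EE\,\#\{k<N:\ e^{-N^\beta}\leq\delta(o_k)<\eta\}\leq CN(\eta^\alpha+N^{-\beta}).$$
\end{lem}

\begin{proof}
Call a maximal interval of times on which $\delta(o_k)<\eta_0$ a run. Let $s\leq\eta_0$. By \eqref{repel}, a run meets the shell $s/\theta\leq\delta<s$ at most once, and only if it starts with $\delta<s$. If it starts at time $k\geq1$, then $\delta(o_{k-1})\geq\eta_0$ and $u_{k-1}$ is within $s$ of the finite set $\theta^{-1}(U-P)$. By Lemma \ref{occupation}, the expected number of visits to the shell is at most $1+CN(s^\alpha+N^{-\alpha})$. Sum over the $O(N^\beta)$ relevant values $s=\eta\theta^{-i}$.
\end{proof}

\subsection{Homogenization}

The chain may stay very close to $\F$ for a long time. The next proposition says that during the remaining time it diffuses with covariance $\Sigma$.

\begin{prop}\label{homog}
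Let $\tau_N=\#\{k<N:\delta(o_k)\geq e^{-N^\beta}\}$. Then, uniformly in $o$,
$$V_N(o)=\EE_o[\tau_N]\,\Sigma+o(N).$$
\end{prop}

\begin{proof}
Fix $\eps>0$. Choose $\eta\leq\eta_0$ with $\eta^\alpha<\eps$, and let $Q=\{\delta\geq\eta\}$. By Lemma \ref{sigma} and \eqref{Y}, the compact set $\{\|V_L/L-\Sigma\|\geq\eps\}$ has Lebesgue measure tending to zero as $L\to\infty$. Fix $L$ so that its offsets are covered by finitely many intervals of total length $s$, with $C_Qs^\alpha<\eps$. By orthogonality of increments,
$$V_N(o)=\sum_{k<N}\rho^{-k}\,\EE_o\big[V_L(o_k)/L\big]\,\rho^k+O(L).$$
The matrices $V_L/L$ are bounded independently of $L$. Let $N$ be large. If $\delta(o_k)<e^{-N^\beta}$, then $o_k$ is very close to a flat state. The proof of Proposition \ref{finite} shows that $V_L$ is bounded on $\F$ independently of $L$. So $\|V_L(o_k)/L\|<\eps$ at these times, provided $L$ was chosen large enough. By Lemmas \ref{occupation} and \ref{shells}, all the other times satisfy $\|V_L(o_k)/L-\Sigma\|<\eps$, apart from an expected number $O(\eps N)$. Since $\Sigma$ is $\rho$-invariant, the proposition follows.
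\end{proof}

\section{Recurrence in degree four}\label{recurrence}

In this section $d=4$ and $\sigma$ has overlap coincidence. We identify $\RR^D$ with $\CC$. Being invariant under an irrational rotation, $\Sigma$ is scalar.

A state is \emph{admissible} if its tile belongs to some $x\in\Omega$ and its patch to $x-v$, for some $v\in\Lambda_0$. Admissibility is preserved by the chain, and admissible offsets lie in $\Lambda$. By assumption, a coincidence can be reached from every admissible state.

\begin{prop}\label{absorb}
From every admissible state, the chain reaches a coincidence almost surely.
\end{prop}

Call an admissible state \emph{reduced} if $|u^s|\leq B$. By \eqref{vn}, the chain becomes reduced after $O(\log(2+|u^s|))$ steps. We take $B$ so large that it then stays reduced, and that $o(x,v)$ is reduced whenever $v\in\Lambda_0$ and $|v|,|v^s|\leq1$. \emph{In the rest of this section states are reduced unless stated otherwise.} Put
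$$z(o)=u^c+\chi(o),\qquad r(o)=|z(o)| .$$
Only finitely many states have $r(o)$ below a given bound. By \eqref{Y},
\begin{equation}\label{z}
\rho^{-n}z(o_n)=z(o)+Y_n-Y_0 .
\end{equation}

Let $R$ be a large parameter; the symbol $o(1)$ refers to $R\to\infty$. Using \eqref{baker}, fix $\kappa\in(0,1/20)$ such that $\{\rho^k:k\leq R^{1/2}\}$ is $R^{-6\kappa}$-dense in the circle. We use the scales
$$L=\lceil(\log R)^{2/\beta}\rceil,\quad \Delta=R^{1-5\kappa},\quad N=\lfloor R^{2-8\kappa}\rfloor,\quad S=R^{1-2\kappa}.$$
They satisfy $L\ll\Delta\ll\sqrt N\ll S\ll R^{1-\kappa}$.

\subsection{Gaussian approximation}

\begin{lem}\label{clt}
\begin{enumerate}
\item Uniformly for $R^{2/3}\leq r(o)\leq R^2$ and $L^3\leq n\leq r(o)^2R^{-\kappa}$, the law of $(Y_n-Y_0)/\sqrt n$ tends to $N(0,\Sigma)$, and $V_n(o)/n\to\Sigma$.
\item If $r(o)\leq R$, a coincidence is reached within $CR^2$ steps with probability at least $R^{-C}$.
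\end{enumerate}
\end{lem}

\begin{proof}
If $R^{1/2}\leq r(o)\leq R^3$, then \eqref{norm} gives $\delta(o_k)\geq cR^{-6}>e^{-L^\beta}$ for $k<L$. So $V_L(o)=(\Sigma+o(1))L$ by Proposition \ref{homog}. While $r$ stays in this range, the increments of $Y$ over blocks of length $L$ are therefore martingale differences of size $O(L)$ with this conditional covariance. The invariance principle applies to them at any time scale $n\geq L^3$.

In case (1), Azuma's inequality shows that the range is left with probability $O(\exp(-cR^\kappa))$. This proves (1).

The invariance principle also shows that a chain with $r(o)=R$ reaches $\{r\leq R/2\}$ within $R^2$ steps with probability at least $c$. Repeating this $O(\log R)$ times brings it to a fixed finite set, from which a coincidence can be reached. This proves (2).
\end{proof}

\subsection{Coupling}

We measure anisotropy by the complex square
$$b_n(o)=\frac1n\EE_o\big[(Y_n-Y_0)^2\big]=\frac1n\sum_{k<n}\rho^{-2k}\,\EE_o\,b_1(o_k).$$
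The next lemma shows that $b_N(o)$ depends essentially only on $z(o)$.

\begin{lem}\label{coupling}
If $R^{1-2\kappa}\leq r(o)\leq R^{1+2\kappa}$ and $|z(o)-z(o')|=O(\Delta)$, then $b_N(o)-b_N(o')=O(R^{-\kappa/2})$.
\end{lem}

\begin{proof}
We couple the two chains in rounds. Let $s$ be the distance between their values of $z$ at the start of a round, and $s'$ the distance at its end. We give up if a round would end after time $N$, or if a chain leaves $\{R^{1-3\kappa}\leq r\leq R^2\}$. The latter has probability $O(1/R)$ before time $N$.

\emph{Step 1: rounds with $s>L^2$.} Such a round has length $\lceil Hs^2\rceil$, where $H$ is a large constant. Two Gaussian laws with covariance $Hs^2\Sigma$, whose means are at distance $s$, differ by $O(H^{-1/2})$ in total variation. By \eqref{z} and Lemma \ref{clt}(1), for large $R$ we can couple the chains so that $s'\leq s/100$ outside an event of probability $CH^{-1/2}$. Also $\EE s'^2\leq CHs^2$. H\"older's inequality gives
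$$\EE\sqrt{s'/s}\leq\tfrac1{10}+(CH^{-1/2})^{3/4}(CH)^{1/4}\leq\tfrac12 ,$$
once $H$ is large enough.

\emph{Step 2: rounds with $s\leq L^2$.} We claim that a round of length $CL^4$ can make the two states equal with probability at least $L^{-C}$. First run the chains independently for a bounded time. With probability at least $c$ they reach states $(a,w,u)$ and $(a,w',u')$ with the same tile. In that case we drive both by the same point $t\in[0,\ell_a)$.

Modulo $\Lambda_0$, the distance between two tiles of a tiling depends only on their labels. Hence the two patches belong to $x-v$ and $x-v'$ for one tiling $x$ and some $v,v'\in\Lambda_0$. Take a subtile of the first patch, of bounded level, inside $[0,\ell_a)$. With the subtiles of the second patch which overlap it, it forms an admissible state. This state becomes reduced in a bounded number of steps, and then $r=O(L^2)$.

By Lemma \ref{clt}(2), with probability at least $L^{-C}$ the point $t$ lies in a common subtile of the two patches, of level $O(L^4)$. A bounded number of levels later, with conditional probability at least $1/2$, the subtile of $a$ containing $t$ lies inside that common subtile. The two states are then equal, and we keep them equal afterwards.

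\emph{Step 3: the total time.} The expected number of rounds of the second kind is at most $L^C$, and each ends with $s'\leq L^C$. Between them, each round at least halves the mean of $\sqrt s$. So the lengths $n_i$ of the rounds, including one that is given up, satisfy
$$\EE\sum_in_i^{1/4}\leq C(\Delta^{1/2}+L^C)\leq C\Delta^{1/2}.$$
Since $(\sum n_i)^{1/4}\leq\sum n_i^{1/4}$, we get $\PP(o_k\neq o_k')\leq C(\Delta^2/k)^{1/4}+C/R$ for $1\leq k\leq N$. Averaging over $k$ bounds $|b_N(o)-b_N(o')|$ by $C(\Delta^2/N)^{1/4}=O(R^{-\kappa/2})$.
\end{proof}

\subsection{Positive definiteness}

This is the key estimate. Lemma \ref{clt} says only that $b_N$ is small at each scale. We show that its sum over all dyadic scales between $R^{1-\kappa}$ and $R^{1+\kappa}$ is small.

\begin{lem}\label{key}
There is a function $\eps_R\geq R^{-\kappa/2}$ on $\RR$ such that $\log\eps_R$ is $1$-Lipschitz,
$$\int_0^{2\log R}\eps_R(y)\,dy=o(1),$$
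and $|b_N(o)|\leq\eps_R(\log r(o))$ whenever $R^{1-\kappa}\leq r(o)\leq R^{1+\kappa}$.
\end{lem}

\begin{proof}
\emph{Step 1: correlations.} Let $f=C_N/\sqrt N\in L^2(\mu)$, and for real $v$ set
$$\Gamma(v)=\operatorname{Re}\int\bar f\cdot f\circ h_v\,d\mu,\qquad\Gamma'(v)=\int f\cdot f\circ h_v\,d\mu .$$
Then $\Gamma$ is the Fourier transform of the average $\varsigma$ of the spectral measures of $f$ and $\bar f$. The function $\Gamma'$ is the transform of their cross spectral measure $\varsigma'$, and $|\varsigma'|\leq\varsigma$. By Lemma \ref{sigma}, $2\Gamma(0)=\tr\Sigma+O(1/N)$ and $\Gamma'(0)=O(1/N)$.

Let $v\in\Lambda_0$ with $|v|,|v^s|\leq1$. The state $o(x,v)$ has $z=v^c+O(1)$. By \eqref{Y}, its martingale satisfies $Y_N-Y_0=C_N(x)-C_N(h_vx)+O(1)$. Therefore
\begin{align}
\int b_N(o(x,v))\,d\mu&=-2\Gamma'(v)+O(N^{-1/2}),\label{g1}\\
\frac1N\int\tr V_N(o(x,v))\,d\mu&=\tr\Sigma-2\Gamma(v)+O(N^{-1/2}).\label{g2}
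\end{align}

\emph{Step 2: transfer to the plane.} Choose smooth probability densities $\psi$ on $\RR$ and $\psi_2$ on $\CC$, supported within $1/10$ of the origin, with non-negative Fourier transforms. For a bounded function $F$ on $\RR$, and $z\in\CC$, put
$$AF(z)=c_0\sum_{v\in\Lambda_0}\psi(v)\,\psi(v^s)\,\Delta^{-2}\psi_2\Big(\frac{v^c-z}\Delta\Big)F(v),$$
where $c_0$ is the covolume of $\Lambda_0$ in $\RR\times\RR\times\CC$. For $F(v)=e^{2\pi i\omega v}$, Poisson summation gives
\begin{equation}\label{poisson}
AF(z)=\sum_\eta\hat\psi(\eta_1-\omega)\,\hat\psi(\eta_2)\,\hat\psi_2(\Delta\eta_3)\,e^{-2\pi i\langle\eta_3,z\rangle},
\end{equation}
where $\eta$ runs over the dual lattice.

The dual lattice comes from the trace dual of $\Lambda_0$ in $\QQ(\theta)$. So by \eqref{norm}, every $\eta\neq0$ has $\max(|\eta_1|,|\eta_2|,\Delta|\eta_3|)\geq c\Delta^{1/2}$. The transforms decay rapidly, whence $A1=1+O(1/\Delta)$.

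The coefficients in \eqref{poisson} are non-negative. Integrating in $\omega$, we find that $A\Gamma$ and $A\Gamma'$ are the Fourier transforms of measures $\nu$ and $\nu'$ on $\CC$ with
$$|\nu'|\leq\nu,\qquad\nu(\CC)=A\Gamma(0)\leq C .$$

\emph{Step 3: low frequencies.} By \eqref{g2} and Lemma \ref{clt}(1), $A\Gamma(z)=o(1)$ uniformly for $2R^{1-3\kappa}\leq|z|\leq S$. The disc $|z|\leq2R^{1-3\kappa}$ has area $o(S^2)$. Since $\hat\psi_2\geq1/2$ on the unit disc,
\begin{equation}\label{low}
\nu\{|\zeta|\leq1/S\}\leq2\int S^{-2}\psi_2(z/S)\,A\Gamma(z)\,dz=o(1).
\end{equation}

\emph{Step 4: rotation.} Let $R^{1-\kappa}\leq r=r(o)\leq R^{1+\kappa}$, and fix an angle $\varphi$. Choose $k\leq R^{1/2}$ with $|\rho^k-e^{i\varphi}|\leq R^{-6\kappa}$. By \eqref{z}, every possible $o_k$ has $z(o_k)=e^{i\varphi}z(o)+O(\Delta)$. Lemma \ref{coupling} and \eqref{g1} then give
$$b_N(o_k)=-2A\Gamma'(e^{i\varphi}z(o))+O(R^{-\kappa/2}).$$
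On the other hand, $b_N(o)=\rho^{-2k}\EE_ob_N(o_k)+O(k/N)$ by the definition of $b_N$. Hence
$$b_N(o)=-2e^{-2i\varphi}A\Gamma'(e^{i\varphi}z(o))+O(R^{-\kappa/2}).$$
Averaging over $\varphi$ produces the Bessel function $J_2$:
$$|b_N(o)|\leq2\int|J_2(2\pi r|\zeta|)|\,d\nu(\zeta)+CR^{-\kappa/2}.$$
Recall that $|J_2(s)|\leq C\min(s,1/s)^{1/2}$. The frequencies $|\zeta|>1/S$ have $r|\zeta|\geq R^\kappa$, so they contribute $O(R^{-\kappa/2})$. We can thus take
$$\eps_R(y)=C\int_{0<|\zeta|\leq1/S}e^{-|y+\log|\zeta||/2}\,d\nu(\zeta)+CR^{-\kappa/2}.$$
Its integral over $[0,2\log R]$ is $o(1)$ by \eqref{low}.
\end{proof}

\subsection{Proof of Proposition \ref{absorb}}

Start from a state with $r(o)=R$ large. Observe the chain every $N$ steps, until $r$ leaves $[R^{1-\kappa},R^{1+\kappa}]$. By Lemma \ref{clt}(1), each block increases the mean of $r^2$ by at least $cN$. Moreover $r\leq R^3$ up to and including the exit. So the expected number of blocks is $O(R^6)$.

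Let $\xi$ be the increment of $Y$ over a block, computed from the state at its start. By Azuma's inequality, $|\xi|>S$ has probability $O(\exp(-cR^{4\kappa}))$. Such a block therefore occurs before the exit with probability $o(1)$. If it does, we freeze the process $y=\log r$ at its previous value. This changes the expectations below by less than any power of $1/R$.

In the other blocks, $y$ changes by
$$y'-y=\operatorname{Re}\Big(\frac\xi z-\frac{\xi^2}{2z^2}\Big)+O\Big(\frac{|\xi|^3}{r^3}\Big).$$
We have $\EE\xi=0$, $\EE\xi^2=Nb_N$, $\EE|\xi|^3=O(N^{3/2})$ and $\sqrt N/r\leq R^{-3\kappa}$. Lemmas \ref{key} and \ref{clt} give
$$|\EE(y'-y)|\leq C\eps_R(y)\frac N{r^2},\qquad\EE(y'-y)^2\geq c\frac N{r^2}.$$

Define $G$ by $G(\log R)=0$ and
$$G'(y)=\exp\Big(-C_1\int_{\log R}^y\eps_R\Big).$$
Then $G'=1+o(1)$ on $[0,2\log R]$, and $G''=-C_1\eps_RG'$. Since $\log\eps_R$ is Lipschitz, Taylor's formula shows that $G(y)$ is a supermartingale if the constant $C_1$ is large enough. At the exit $G(y)=(\pm\kappa+o(1))\log R$, outside an event of probability $o(1)$. So the exit is through the outer boundary with probability at most $1/2+o(1)$.

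Between the start and the exit, the mean of $\log\log(r+3)$ therefore changes by at most
$$\tfrac12\log(1+\kappa)+\tfrac12\log(1-\kappa)+o(1).$$
This is less than a negative constant once $R>R_0$. We now repeat the procedure, taking for $R$ the current value of $r$. Since $\log\log(r+3)$ is positive, the chain reaches the finite set $\{r\leq R_0\}$ almost surely, and hence visits it infinitely often. From each state of this set it has a positive chance of reaching a coincidence. The proposition follows. \qed

\section{Transience in degree at least six}\label{transience}

In this section $D\geq4$, and we use Euclidean coordinates in which $\Sigma=I$. No coincidence condition is assumed. Let $(o_n)$ and $(o_n')$ be independent copies of the chain, started at the same arbitrary state. Put
$$y_n=u_n-u_n',\qquad Z_n=Y_n-Y_n'.$$
Whatever the initial offset, $y_n\in\Lambda$, $|y_n^s|\leq2B$ and $Z_n=\rho^{-n}y_n^c+O(1)$.

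Consider a block of $N$ steps. Let $\pi$ be the conditional probability that $\dist(y_k,U-U)<2e^{-N^\beta}$ at some time of the block. Outside this event, at each time at least one of the two copies has $\delta\geq e^{-N^\beta}$. By Proposition \ref{homog}, the increment of $Z$ over the block has conditional covariance
\begin{equation}\label{two}
(\lambda I+o(1))N,\qquad\text{for some }\lambda\in[1-\pi,2].
\end{equation}

\begin{lem}\label{escape}
Let $R_0$ be large. If $|Z_n|=R$, the conditional probability that $|Z_k|\leq R_0$ for some $k\geq n$ is at most $(2R_0/R)^{1/2}$. Moreover $|Z_n|\to\infty$ almost surely, unless both copies enter $\F$.
\end{lem}

\begin{proof}
Use blocks of length $N=\lfloor|Z|^{1/2}\rfloor$, as long as $|Z|>2R_0$. By \eqref{norm}, we have $\dist(y_k,U-U)\geq c|Z|^{-D}$ throughout the block, so $\pi=0$. The Laplacian of $|z|^{-1/2}$ is $-\frac14(2D-5)|z|^{-5/2}$. By \eqref{two} and Taylor's formula, $|Z|^{-1/2}$ is a supermartingale along the blocks. This proves the first claim.

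By \eqref{repel}, a copy which never enters $\F$ visits $\{\delta\geq\eta_0\}$ infinitely often. After each visit, $Z$ moves by at least $c$ in bounded time with probability at least $c$. So $Z$ does not converge. A martingale with bounded increments which does not converge is almost surely unbounded. The first claim then gives $|Z_n|\to\infty$.
\end{proof}

The offsets might still become close while $Z$ is far from the origin. The next lemma shows that this is unlikely at any given time.

\begin{lem}\label{small}
Let $\alpha'=1/(32D)$. For all $n$, all $\eps>0$ and all initial states,
$$\PP\big(0<\dist(y_n,U-U)\leq\eps\big)\leq C\eps^{\alpha'} .$$
\end{lem}

\begin{proof}
Fix the initial state and an integer $n_0$. Let $f(\eps)$ be the maximum of this probability over $n\leq n_0$. There are finitely many trajectories up to time $n_0$, so $K=\sup_\eps\eps^{-\alpha'}f(\eps)$ is finite. We must bound $K$ uniformly.

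Let $\eps$ be small and $N=\lfloor\eps^{-1/(8D)}\rfloor$. Fix $\zeta\in U-U$, and put
$$E=\{y\in\Lambda:\ 0<|y-\zeta|\leq\eps,\ |y^s|\leq2B\}.$$
By \eqref{norm}, the points $y^c$, $y\in E$, are at distance at least $cN^8$ from each other and from $0$. So $y_n\in E$ is impossible if $n<N^4$. Otherwise, condition on the chains up to time $n-N^4$. At most one element $y_*\in E$ is then a possible value of $y_n$. If there is one, $|y_k^c|$ stays large for $n-N^4\leq k\leq n$, and so $y_k\notin U-U$ at these times.

In that case put
$$Q_k=|Z_k-\rho^{-n}y_*^c|^2+(n-k)+N^3 .$$
Over a block of $N$ steps, $Q$ changes by a factor $1+o(1)$. By \eqref{two} and Taylor's formula, the conditional mean of the increment of $Q^{-1/4}$ over the block is at most
$$\frac N4Q^{-5/4}\Big(1-\frac{2D-5}2\lambda+o(1)\Big)\leq\pi .$$
At the first time we have $Q^{-1/4}\leq1/N$. At time $n$ we have $Q^{-1/4}\geq cN^{-3/4}$ if $y_n=y_*$. Summing over the blocks, taking expectations and summing over $\zeta$, we obtain
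$$f(\eps)\leq CN^{-1/4}+CN^5f\big(2e^{-N^\beta}\big).$$
So there is $\eps_0>0$, depending only on $\sigma$, such that $f(\eps)\leq(C+K/2)\eps^{\alpha'}$ for $\eps<\eps_0$. Hence $K\leq\max(2C,\eps_0^{-\alpha'})$.
\end{proof}

If both copies are within $\eps$ of $\F$, then $y_n$ is within $2\eps$ of $U-U$. By independence, Lemma \ref{small} gives
\begin{equation}\label{near1}
\PP(\delta(o_n)\leq\eps)^2\leq C\eps^{\alpha'}+\PP(y_n\in U-U).
\end{equation}
By Lemma \ref{escape}, the probability that $y_n\in U-U$ while $o_n\notin\F$ tends to zero. The same argument thus gives
\begin{equation}\label{near2}
\limsup_{n\to\infty}\PP(0<\delta(o_n)\leq\eps)^2\leq C\eps^{\alpha'} .
\end{equation}

\section{Proof of Theorems \ref{dichotomy} and \ref{laws}}\label{proofs}

We start with an observation. Suppose that $x-t$ is close to $x$ in $\Omega$. Then $o(x,t)=o(x,s)$ for some small $s$. If $s=0$, this is a coincidence. Otherwise it is at distance $|s|$ from a state whose tile belongs to its patch. Such a state is flat, so by Proposition \ref{finite} we have $\delta(o(x,t))=|s|>0$.

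\subsection{Proof of Theorem \ref{dichotomy}(2)}

Suppose that $(t_n)$ is a rigidity sequence. So is $(\theta t_n)$, because $h_{\theta t}\phi=\phi h_t$ and $\phi$ preserves $\mu$. Hence so is $(bt_n)$ for every non-zero $b\in\ZZ[\theta]$.

Fix $s>0$ outside $\QQ(\theta)$. Along a subsequence we may write $|t_n|=\theta^{k_n}s_n$, where $k_n\to\infty$ and $s_n$ converges in $[1,\theta]$. Since $\ZZ[\theta]$ is dense in $\RR$, a diagonal argument produces a rigidity sequence of this form with $s_n\to s$.

Fix a value $o=(a,w,u)$ taken by $o(x,s)$ with positive probability. Since $u\notin\QQ(\theta)$, endpoints of subtiles of the tile and of the patch never coincide, and the chain never enters $\F$. For large $n$, the state $o^{(n)}=(a,w,u+s_n-s)$ is taken by $o(x,s_n)$ with probability bounded below. For fixed $j$ and large $n$, the variable $y_j$ has the same law from $o^{(n)}$ as from $o$.

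By Lemma \ref{escape}, $|y_j^c|\to\infty$ almost surely when the copies start from $o$. Apply the first part of that lemma at a large fixed time $j$ to the copies started from $o^{(n)}$. It gives $\PP_{o^{(n)}}(y_{k_n}\in U-U)\to0$. Then by \eqref{near1},
$$\limsup_{n\to\infty}\PP_{o^{(n)}}\big(\delta(o_{k_n})\leq\eps\big)\leq C\eps^{\alpha'/2}.$$
But rigidity, \eqref{link} and the observation above force this probability to tend to $1$ for every $\eps>0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{dichotomy}(1)}

Assume $d=4$ and overlap coincidence, and let $v\in\Lambda_0$. Proposition \ref{absorb}, \eqref{link} and the $\phi$-invariance of $\mu$ give
\begin{equation}\label{agree}
\mu\{x:\ x\text{ and }x-\theta^nv\text{ have the same tile at }0\}\longrightarrow1 .
\end{equation}
By translation invariance, the two tilings agree on any given bounded interval with probability tending to $1$. This is rigidity.

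Conversely, assume rigidity along these sequences. By part (2), $d=4$. Start the chain from $o(x,v)$, where $v\in\Lambda_0$, and let $\eta>0$ be small. By the observation above, with probability tending to $1$ either $o_k$ is a coincidence or $0<\delta(o_k)<\eta$. By \eqref{norm}, the second alternative implies $\delta(o_k)\geq c_vN^{-2}$ for $k<N$. By Lemma \ref{shells}, its probability averaged over $k<N$ is then at most $C\eta^\alpha+o(1)$.

Since $\eta$ is arbitrary, a coincidence is reached almost surely. By minimality, each overlap between a tile of $x$ and a tile of $x-v$ occurs at the origin with positive probability. So the two tiles have a common subtile. \qed

\subsection{Proof of Theorem \ref{laws}}

Start the chain from $o(x,t)$. The integral of $\gamma$ across a patch $w$ is $\ell(w)^c$. So \eqref{vn}, \eqref{Y} and \eqref{link} give
$$I_{\theta^nt}(\phi^nx)=(\theta^nt-u_n)^c+O(1)=-\rho^nY_n+O_t(1).$$
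The map $\phi$ preserves $\mu$, and the proposed limits are invariant under the rotations $\pm\rho^n$. It therefore suffices to study $Y_n/\sqrt n$.

(1) Let $\mathcal E$ be the event that the chain never enters $\F$. By Proposition \ref{homog} and \eqref{near2},
$$\lim_{L\to\infty}\limsup_{k\to\infty}\EE\big\|V_L(o_k)/L-\mathbf 1_{\mathcal E}\Sigma\big\|=0 .$$
Cut $[0,n]$ into blocks of length $L(n)$, where $L(n)$ increases slowly enough to infinity. The increments of $Y/\sqrt n$ over the blocks are uniformly small. The sum of their conditional covariances tends to $\mathbf 1_{\mathcal E}\Sigma$ in probability. The martingale central limit theorem with random limiting variance \cite[Corollary 3.1]{HH} gives the stated limit, with $p(t)=1-\PP(\mathcal E)$.

Choose $q$ with $qU\subset\Lambda$. If $p(t)>0$, then $\theta^nt\in U+\Lambda$ for some $n$, and so $qt\in\Lambda$.

(2) For $t\in\Lambda_0$, Proposition \ref{absorb} shows that $Y_n$ is almost surely eventually constant. So the limit is $\delta_0$. The functions
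$$t\mapsto\int\min(1,|I_{\theta^nt}|/\sqrt n)\,d\mu$$
are continuous. The set where their lower limit vanishes is a $G_\delta$, and it contains the dense group $\Lambda_0$. \qed

\section{Examples and the proof of Theorem \ref{exist}}\label{examples}

Overlap coincidence involves infinitely many overlaps. We build substitutions for which all of them can be treated at once.

\subsection{Stepped lines}

Let $M$ be a primitive non-negative integer $d\times d$ matrix whose Perron--Frobenius eigenvalue $\theta$ is a Salem number of degree $d$. The lengths $\ell_a$ are then rationally independent, and we use them to identify $\Lambda$ with $\ZZ^d$. A word $w$ becomes a monotone lattice path from $0$ to $\ell(w)$, and its tiles become the edges. Put $\Theta=\theta^k$. A substitution with matrix $M^k$ is a choice, for each letter $a$, of a monotone path from $0$ to $\Theta\ell_a$.

Extend $v^\perp=(v^s,v^c)$ to a linear map on $\RR^d$. Its kernel is spanned by the positive left eigenvector $f$ of $M$, whose entries are rationally independent. For $\tau\in\RR^d$, let $\LL(\tau)$ be the monotone path through the points $\lfloor\tau+tf\rfloor$, $t\in\RR$, with ties broken in a fixed order. Its vertices $p$ satisfy $|p^\perp-\tau^\perp|\leq C_0$ for a constant $C_0$. For $v\in\Lambda$ we have $\LL(\tau+v)=\LL(\tau)+v$. Put $H=4C_0+1$.

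\begin{lem}\label{word}
There is a finite monotone path $W$, from $0$ to a vertex of $\LL(0)$, which shares an edge with every $\LL(\tau)$ such that $|\tau^s|\leq1$ and $|\tau^c|\leq H$.
\end{lem}

\begin{proof}
Every line of direction $f$ crosses the interior of some facet of the grid of unit cubes, and nearby lines cross the same facet. By compactness of $\RR^d/\ZZ^d$, there are $\eps$ and $C$ with the following property. For every $\tau$, some edge within distance $C$ of $\tau$ belongs to $\LL(\tau')$ for all $|\tau'-\tau|<\eps$.

The set of $\tau$ in the statement is compact modulo $\RR f$. Choose an $\eps$-net $\tau_1,\dots,\tau_j$ for it, and take the edges attached to the points $\tau_i+itf$. If $t$ is large, these edges lie in the positive orthant and increase with $i$ in every coordinate. So one monotone path from $0$ passes through all of them. It can be continued to a distant vertex of $\LL(0)$.
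\end{proof}

Let $k$ be large. Define $\sigma(a)$ as the path which follows $W$, then follows $\LL(0)$, and leaves it a bounded number of steps before the end in order to finish at $\Theta\ell_a$. This is possible because $(\Theta\ell_a)^\perp$ is bounded independently of $k$.

\begin{prop}\label{design}
If $k$ is large, any two overlapping tiles whose positions differ by an element of $\Lambda$ have a common subtile under $\sigma$. Consequently $\sigma$ has overlap coincidence, and $\Lambda_0=\Lambda$.
\end{prop}

\begin{proof}
Let $G=\ell(W)$ and $\ell_*=\min_a\ell_a$. Consider a tile $a$ at $0$ overlapping a tile $b$ at $u\in\Lambda$. By symmetry we may always take $u\geq0$. After substitution, the overlaps between their tiles have offsets $\Theta u+q-p$, where $p$ and $q$ are vertices of $\sigma(a)$ and $\sigma(b)$.

Call an overlap \emph{long} if the intersection has length at least $\ell_*/2$. A tile covered by a patch has a long overlap with one of the tiles of the patch. So every overlap has long descendants at all large levels. The numbers $p^s$ and $q^s$ are bounded independently of $k$. Hence, for large $k$, all sufficiently deep descendants satisfy $|u^s|\leq\Theta$, that is, $|(\Theta u)^s|\leq1$. We consider only long overlaps of this kind.

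\emph{First case: $\Theta u\geq G$.} The copy of $W$ at the start of $\sigma(b)$ faces a part of $\sigma(a)$ which follows $\LL(0)$. Seen from the start of $\sigma(b)$, that part follows $\LL(-\Theta u)$. If $|u^c|\leq H$, Lemma \ref{word} provides a common tile.

If $|u^c|>H$, the same lemma provides a tile of $W$ whose position $q$ has $q^c$ within $C_0$ of $-H(\Theta u)^c/|u^c|$. It has a long overlap with a tile of $\sigma(a)$, whose position satisfies $|p^c|\leq C_0$. In passing to this overlap, $|u^c|$ decreases by at least $H-2C_0$.

\emph{Second case: $\Theta u\leq\ell_*/2$.} The first tiles of $\sigma(a)$ and $\sigma(b)$ have the same label. They coincide if $u=0$. Otherwise they form a long overlap with offset $\Theta u$. Repeating this, we leave the second case without changing $|u^c|$.

\emph{Third case: $\ell_*/2<\Theta u<G$.} Both words follow $\LL(0)$ along a common interval of length at least $\Theta\ell_*/3$. Passing to any long overlap in this interval increases $|u^c|$ by at most $2C_0$. We claim that one of these overlaps belongs to the first case.

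If not, each tile of either word in the interval starts within $G/\Theta$ of a tile of the other word. The lengths $\ell_a$ are distinct, so for large $k$ the two sequences of labels agree. Hence a stretch of $\LL(0)$ of length at least $c\Theta$ is periodic, with a period $v\in\Lambda$ satisfying $\ell_*/4\leq v\leq G+1$. Since $\LL(0)$ stays within bounded distance of $\RR f$, we get $|v^\perp|=O(1/\Theta)$. For large $k$ this contradicts \eqref{norm}.

Combining the three cases, we either find a common tile or decrease $|u^c|$ by at least $H-4C_0=1$. The latter cannot go on for ever. This proves the first assertion, and hence overlap coincidence.

Finally let $v\in\Lambda$ and $x\in\Omega$. The tilings $\phi^nx$ and $\phi^nx-\Theta^nv$ share a tile for some $n$. So $\Theta^nv\in\Lambda_0$, and $v\in\Lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Take $d=4$ and $\sigma$ as in Proposition \ref{design}. Apply \eqref{agree} with $v=\ell_a$. The event in \eqref{agree} depends only on the sequence of labels. So, on a set of sequences of $m$-measure tending to $1$, there is $j$ with
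$$\ell(x_0\dots x_{j-1})=\ell(\sigma^n(a))\qquad\text{and}\qquad x_j=x_0 .$$
By rational independence of the lengths, $x_0\dots x_{j-1}$ is a rearrangement of $\sigma^n(a)$, and $j=N_n$. This proves \eqref{rearr}. It also gives $m\{x_{N_n}=x_0\}\to1$, and rigidity along $(N_n)$ follows by shift invariance.

It remains to prove weak mixing. Let $e^{2\pi i\omega}$ be an eigenvalue of $T$. Rigidity gives $\omega|\sigma^n(a)|\to0$ modulo $1$ for every letter $a$. In other words, $M^{kn}(\omega\mathbf 1)\to0$ in $\RR^4/\ZZ^4$, where $\mathbf 1=(1,1,1,1)^t$. For large $n$, the lifts of these points nearest to $0$ form an orbit of $M^k$ tending to $0$. So they lie on the stable line, which is spanned by $(\ell_a^s)_a$. Since $M$ is unimodular, there are integers $j_a$ and a real number $t$ with
$$\omega-j_a=t\,\ell_a^s\qquad(a\in\A).$$
The four numbers on the left span a rational vector space of dimension at most two, whereas the $\ell_a^s$ are rationally independent. Hence $t=0$ and $\omega\in\ZZ$. As $T$ is ergodic, it is weakly mixing. \qed

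\begin{remark}
Proposition \ref{design} holds in every degree. For $d\geq6$ it gives substitutions with overlap coincidence whose flows are not rigid, by Theorem \ref{dichotomy}(2). So the condition $d=4$ in Theorem \ref{dichotomy}(1) does not follow from overlap coincidence.
\end{remark}

\end{document}
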